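\documentclass[12pt]{amsart}

\usepackage{fullpage,mathrsfs,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\ra{\rightarrow}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\ba{\mathbf{a}}
\def\bff{\mathbf{f}}
\def\bk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\bs{\mathbf{s}}
\def\bv{\mathbf{v}}
\def\one{\mathbf{1}}
\def\bal{{\boldsymbol{\alpha}}}
\def\bla{{\boldsymbol{\lambda}}}
\def\sA{\mathscr{A}}
\def\sD{\mathscr{D}}
\def\sO{\mathscr{O}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\fm{\mathfrak{m}}
\def\Exp{\textup{Exp}}
\def\id{\textup{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

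\numberwithin{equation}{section}

\title{Zero loci of Bernstein-Sato ideals via the Artin-Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, van der Veer, Wu and Zhou described the zero loci of ideals of Bernstein-Sato type in terms of monodromy. We give a short proof of their results, in the algebraic and in the local analytic case, which uses the Artin-Rees lemma in place of the theory of relative holonomic $\sD$-modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The ideals.}
Fix a tuple
$$F=(f_1,\ldots,f_r)$$
of non-zero functions. They are either regular functions on a smooth irreducible affine variety $X$ over $\bC$ (the {\it algebraic case}), or holomorphic germs at a point $x_0$ of a complex manifold $X$ (the {\it local case}). Fix also $\ba\in\bN^r$ for which $\bff^\ba=f_1^{a_1}\cdots f_r^{a_r}$ is not invertible. For variables $\bs=(s_1,\ldots,s_r)$, consider the ideal
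$$
B_F^{\,\ba}=\{b\in\bC[\bs]\mid b\,\bff^\bs\in\sD_X[\bs]\,\bff^{\bs+\ba}\},
$$
where the differential operators are algebraic in the first case and germs at $x_0$ in the second. Write $Z(B_F^{\,\ba})\subset\bC^r$ for its zero locus.

We give a new proof of the three main theorems of Budur, van der Veer, Wu and Zhou \cite{BVWZ2}. The first one describes the shape of this locus.

\begin{theorem}[\cite{BVWZ2}]\label{thmA} Let $C$ be an irreducible component of $Z(B_F^{\,\ba})$.
\begin{enumerate}[(i)]
\item If $C$ has codimension one, it has an equation $l_1s_1+\ldots+l_rs_r+c=0$ in which all $l_i\in\bQ_{\ge0}$, $c\in\bQ_{>0}$, and $l_i>0$ for at least one $i$ with $a_i\neq0$.
\item If $C$ has larger codimension, there is $\bk\in\bZ^r$ such that $C+\bk$ lies in a component of codimension one.
\end{enumerate}
\end{theorem}

Apart from its last clause, (i) goes back to Sabbah \cite{Sab} and Gyoja \cite{G}. For $\ba=\one=(1,\ldots,1)$, part (ii) is a theorem of Maisonobe \cite{M}.

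\subsection{The monodromy.}
The stalks of Sabbah's specialization complex $\psi_F\bC_X$ carry $r$ commuting monodromies. Taking the union of the supports of these actions over the points where $\bff^\ba$ vanishes, one obtains a set
$$\cS_\ba(F)\subset(\bC^*)^r,$$
see \ref{subSupp}.

\begin{theorem}[\cite{BVWZ2}]\label{thmB}
The set $\cS_\ba(F)$ is the union of finitely many translates of codimension one subtori of $(\bC^*)^r$ by torsion points, and this union is defined over $\bQ$.
\end{theorem}

For $\ba=\one$ this was known from \cite{BW,BLSW}.

\subsection{The comparison.}
The central result of \cite{BVWZ2} relates the two sets through the map $\Exp(\bal)=(e^{2\pi i\alpha_1},\ldots,e^{2\pi i\alpha_r})$.

\begin{theorem}[\cite{BVWZ2}]\label{thmC}
In the algebraic and in the local case,
$$\Exp(Z(B_F^{\,\ba}))=\cS_\ba(F).$$
\end{theorem}

For $\ba=\one$, Budur \cite{B} conjectured this and proved the inclusion $\supset$. The inclusion $\subset$, which is the hard one, was proved in \cite{BVWZ1}.

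\subsection{Earlier proofs.}
The proof of the hard inclusion in \cite{BVWZ2} has three main ingredients. The first is Theorem \ref{thmA}, obtained from characteristic cycles, purity and maximal tame pure extensions. The second is a Nakayama lemma for relative holonomic Cohen-Macaulay modules. The third uses duality over $\sD_X[\bs]$ to identify the fibers of $\sD_X[\bs]\bff^\bs$ over points far out in suitable directions of $\bC^r$. Theorem \ref{thmA} is what allows one to reach such points.

The work closest to ours is that of van der Veer \cite{V}, which treats $\ba=\one$ for polynomials on $\bC^n$. He proves by Gr\"obner bases a generic Nakayama lemma that needs no relative holonomicity, and he observes that Maisonobe's theorem can then be deduced at the end. To pass from a non-zero fiber to monodromy, he quotes a criterion from \cite{B} for $\ba=\one$. Wu \cite{W1,W2} proves more general comparison theorems, using relative holonomic modules and a relative Riemann-Hilbert correspondence. Davis and Yang \cite{DY} relate $\Exp(Z(B_F^{\one}))$ to their multivariate $V$-filtration.

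\subsection{The method.}
We adopt van der Veer's order of deduction. The new point is that no fiber of $\sD_X[\bs]\bff^\bs$ has to be identified, because only its composition factors matter. By the Artin-Rees lemma, those of the fiber at any $\bal$ occur in $\sO_X[1/f]\bff^\bal$, where $f=f_1\cdots f_r$. By exactness of vanishing cycles, the latter module has no composition factor supported on $\{\bff^\ba=0\}$ unless $\Exp(\bal)\in\cS_\ba(F)$. Elementary arguments with coherent analytic sheaves then produce the functional equation.

We use the Sabbah-Gyoja theorem (Theorem \ref{thmSG}), resolution of singularities, the classical Riemann-Hilbert correspondence, and nearby and vanishing cycles of one function. These also underlie \cite{BVWZ2}. We do not use characteristic varieties, duality or homological algebra over $\sD_X[\bs]$, nor any result of \cite{BVWZ1,BVWZ2,M,V,W1,W2}.

\subsection{}
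Section \ref{secTop} is topological and contains the proof of Theorem \ref{thmB}. Section \ref{secMain} deduces Theorems \ref{thmC} and \ref{thmA} from the existence of one functional equation, Theorem \ref{thmKey}. That equation is constructed in Section \ref{secKey}.

\section{Support loci and nearby cycles}\label{secTop}

In this section we detect $\cS_\ba(F)$ by the unipotent nearby cycles of the single function $\bff^\ba$.

\subsection{Notation}\label{subNot}
From now on $X$ is regarded as a complex manifold of dimension $n$, and all sheaves are analytic. Put
$$f=f_1\cdots f_r,\quad g=\bff^\ba,\quad D=f^{-1}(0),\quad D_\ba=g^{-1}(0),\quad U=X\setminus D,$$
with inclusions $j:U\ra X$ and $\iota:D_\ba\ra X$.

Fix a log resolution $\mu:Y\ra X$ of $D$ which is an isomorphism over $U$. Then $\mu^{-1}(D)$ is a finite union of smooth divisors $E_k$ with normal crossings, and the divisor of $f_i\circ\mu$ is $\sum_kN_{i,k}E_k$. Set
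$$N_k=(N_{1,k},\ldots,N_{r,k})\in\bN^r,\quad K=\{k\mid N_k\cdot\ba>0\},\quad E_k^\circ=E_k\setminus\bigcup_{l\ne k}E_l.$$

In the local case, $X$ denotes any open neighborhood of $x_0$ so small that such a resolution exists and the functional equations for a finite set of generators of $B_F^{\,\ba}$ hold on all of $X$.

\subsection{The support loci}\label{subSupp}
Let $A$ be the coordinate ring of $(\bC^*)^r$, and let $\pi$ be the covering of $U$ obtained by pulling back $\Exp$ along $F$. Then $\pi_!\bC$ is a local system of free $A$-modules of rank one. Its fiber at $\bla\in(\bC^*)^r$ is $L_\bla$, the pullback along $F$ of the rank one local system on $(\bC^*)^r$ with monodromies $\lambda_1,\ldots,\lambda_r$. By definition \cite{Sab90,BVWZ2}, $\psi_F\bC_X=(Rj_*\pi_!\bC)|_D$ and
$$\cS_\ba(F)=\bigcup_{x\in D_\ba}\cS_x,$$
where $\cS_x\subset(\bC^*)^r$ is the support of the $A$-module $H^*((\psi_F\bC_X)_x)$. (The opposite convention for the action of $A$ inverts $\bla$. We will see in \ref{subB} that this does not change $\cS_\ba(F)$.)

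The intersection of $U$ with a small ball around $x$ has the homotopy type of a finite CW complex. So $(\psi_F\bC_X)_x$ is represented by a bounded complex of free $A$-modules of finite rank, whose fiber at $\bla$ represents $(Rj_*L_\bla)_x$. Such a complex is exact near $\bla$ if and only if its fiber at $\bla$ is exact. Hence $\cS_x$ is Zariski closed and, as in \cite{B,BLSW},
\begin{equation}\label{eqSx}
\cS_x=\{\bla\mid(\cP_\bla)_x\ne0\},\qquad\text{where }\cP_\bla=Rj_*L_\bla[n].
\end{equation}
The complex $\cP_\bla$ is perverse because $D$ is a hypersurface.

\subsection{Subquotients}
Let $\Psi=\psi_{g,1}[-1]$ and $\Phi=\phi_{g,1}[-1]$ be the unipotent nearby and vanishing cycles of $g$, with monodromy $T$. We recall their standard properties, see \cite[\S4.2, \S5.2]{Di}. They are exact functors on perverse sheaves, and they commute with restriction to open subsets and with proper direct images. If $\cP$ is supported on $D_\ba$, then $\Phi\cP=\cP$. For every $\cP$ there are distinguished triangles
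$$
\iota^{-1}\cP[-1]\ra\Psi\cP\xrightarrow{\textup{can}}\Phi\cP\xrightarrow{[1]},\qquad
\iota^!\cP\ra\Phi\cP\xrightarrow{\textup{var}}\Psi\cP\xrightarrow{[1]},
$$
and $\textup{var}\circ\textup{can}=T-\id$ is nilpotent locally on $X$.

Since $D_\ba$ is disjoint from $U$, we have $\iota^!\cP_\bla=0$. Therefore
\begin{equation}\label{eqCone}
\Phi\cP_\bla\simeq\Psi\cP_\bla\quad\text{and}\quad
\iota^{-1}\cP_\bla\simeq\textup{Cone}\big(\Psi\cP_\bla\xrightarrow{T-\id}\Psi\cP_\bla\big).
\end{equation}
A nilpotent endomorphism of a non-zero object is never surjective. So (\ref{eqSx}) and (\ref{eqCone}) give, for $x\in D_\ba$,
\begin{equation}\label{eqPsi}
\bla\in\cS_x\iff(\Psi\cP_\bla)_x\ne0.
\end{equation}

Part (i) of the next statement, with the same use of $T-\id$, is in \cite[\S2.2]{BVWZ2}. For us it is essential that (ii) excludes subquotients and not only quotients.

\begin{prop}\label{propPerv} $\;$
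\begin{enumerate}[(i)]
\item If $\bla\in\cS_\ba(F)$, then $\cP_\bla$ has a non-zero perverse quotient supported on $D_\ba$.
\item If $\bla\notin\cS_\ba(F)$, then no restriction of $\cP_\bla$ to an open subset of $X$ has a non-zero perverse subquotient supported on $D_\ba$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Here $\Psi\cP_\bla\ne0$ by (\ref{eqPsi}), so $T-\id$ has a non-zero perverse cokernel. By (\ref{eqCone}) this cokernel is ${}^pH^0(\iota^{-1}\cP_\bla)$. Let $h$ be the inclusion of $X\setminus D_\ba$ in $X$. Since $h_!$ is right $t$-exact, the triangle $h_!h^{-1}\cP_\bla\ra\cP_\bla\ra\iota_*\iota^{-1}\cP_\bla\xrightarrow{[1]}$ shows that $\cP_\bla$ surjects onto $\iota_*{}^pH^0(\iota^{-1}\cP_\bla)$.

(ii) Here $\Phi\cP_\bla\simeq\Psi\cP_\bla=0$. By exactness, $\Phi\cP=0$ for every subquotient $\cP$ over an open subset. If $\cP$ is supported on $D_\ba$, then $\cP=\Phi\cP=0$.
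\end{proof}

\subsection{Euler characteristics}
For $x\in D_\ba$, let $e_x(\bla)$ be the Euler characteristic of the stalk $(\psi_{g,1}Rj_*L_\bla)_x$. It is computed by A'Campo's method \cite{AC}; see \cite{Sab90} for the formula in several variables.

\begin{lemma}\label{lemAC} We have
$$e_x(\bla)=\sum_{k\in K,\ \bla^{N_k}=1}\chi(E_k^\circ\cap\mu^{-1}(x)).$$
\end{lemma}
\begin{proof}
Let $j':U\ra Y$ be the inclusion. Since $\mu$ is proper, $e_x(\bla)$ is the Euler characteristic of the hypercohomology of $\mu^{-1}(x)$ with coefficients in $\psi_{g\circ\mu,1}Rj'_*L_\bla$. This is the integral over $\mu^{-1}(x)$, with respect to $\chi$, of the Euler characteristic $e(y)$ of the stalk at $y$, see \cite[\S4.1]{Di}.

Let $y\in\mu^{-1}(x)$ and $I=\{k\mid y\in E_k\}$. A small polydisc around $y$ meets $U$ in a space homotopy equivalent to $(S^1)^I$. On fundamental groups, $g\circ\mu$ induces the homomorphism $\rho:\bZ^I\ra\bZ$ with entries $N_k\cdot\ba$, which is non-zero because $g(x)=0$. The stalk of $\psi_{g\circ\mu}Rj'_*L_\bla$ at $y$ is the cohomology, with coefficients in $L_\bla$, of the $\bZ$-covering of $(S^1)^I$ defined by $\rho$. The monodromy $T$ acts by the deck transformation.

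In a suitable basis of $\bZ^I$ we have $\rho=(m,0,\ldots,0)$ with $m>0$. The covering then consists of $m$ copies of $\bR\times(S^1)^{|I|-1}$. By the K\"unneth formula its cohomology is
$$\bC^m\otimes H^*((S^1)^{|I|-1},L')$$
for a rank one local system $L'$, and $T$ acts on the first factor only. If $|I|>1$, the second factor has Euler characteristic zero, so $e(y)=0$. If $I=\{k\}$, then $k\in K$, and $T$ permutes the $m$ summands of $\bC^m$ cyclically, with characteristic polynomial $t^m-\bla^{\pm N_k}$. In this case $e(y)=1$ if $\bla^{N_k}=1$, and $e(y)=0$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}.}\label{subB}
As in \cite{BLSW,BVWZ2}, we use Denef's observation \cite{De} that perversity prevents cancellation in Euler characteristics.

For $k\in K$, the group $G_k=\{\bla\mid\bla^{N_k}=1\}$ is a finite disjoint union of torsion translates of a subtorus of codimension one. Let $\cT$ be the set of components of all these groups. Lemma \ref{lemAC} can be rewritten as
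$$
e_x(\bla)=\sum_{\Gamma\in\cT,\ \bla\in\Gamma}c_x(\Gamma),\qquad
c_x(\Gamma)=\sum_{k\in K,\ \Gamma\subset G_k}\chi(E_k^\circ\cap\mu^{-1}(x)).
$$
We claim that
\begin{equation}\label{eqS}
\cS_\ba(F)=\bigcup\,\{\Gamma\in\cT\mid c_x(\Gamma)\ne0\text{ for some }x\in D_\ba\}.
\end{equation}

If $\bla\in\cS_\ba(F)$, then $\Psi\cP_\bla$ is a non-zero perverse sheaf by (\ref{eqPsi}). At a general point $x$ of its support, its stalk is non-zero and concentrated in one degree. So $e_x(\bla)\ne0$, and $\bla$ lies on some $\Gamma$ with $c_x(\Gamma)\ne0$.

Conversely, let $c_x(\Gamma)\ne0$. If $\bla\in\Gamma$ lies on no other member of $\cT$, then $e_x(\bla)\ne0$, so $\bla\in\cS_x$ by (\ref{eqPsi}). Such points are dense in $\Gamma$ and $\cS_x$ is closed. Hence $\Gamma\subset\cS_x$, which proves (\ref{eqS}).

Each $G_k$ is stable under $\textup{Aut}(\bC)$ and under $\bla\mapsto\bla^{-1}$. These maps therefore permute $\cT$ and preserve every $c_x$. By (\ref{eqS}), $\cS_\ba(F)$ is defined over $\bQ$, and it is also stable under inversion. $\hfill\Box$

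\subsection{Translation to $\sD$-modules}\label{subSigma}
Put
$$\Sigma=\Exp^{-1}(\cS_\ba(F)).$$
By \ref{subB}, this is a closed subset of $\bC^r$ with $\Sigma=-\Sigma$, and it is the union of a countable set $\cH$ of hyperplanes, each with an equation
\begin{equation}\label{eqH}
N_k\cdot\bs+c=0,\qquad k\in K,\ c\in\bZ.
\end{equation}

For $\bal\in\bC^r$, consider the regular holonomic $\sD_X$-module
$$\cM_\bal=\sO_X[1/f]\,\bff^\bal.$$
The de Rham functor is a support-preserving equivalence from regular holonomic modules to perverse sheaves, and it sends $\cM_\bal$ to $\cP_{\Exp(-\bal)}$. Coherent subquotients of regular holonomic modules are regular holonomic. For these facts see \cite[Chapters IV, V]{Bj}. We call a module {\it $g$-torsion} if each of its elements is killed by a power of $g$.

\begin{prop}\label{propD} $\;$
\begin{enumerate}[(i)]
\item If $\bal\in\Sigma$, then for some $x\in X$ the $\sD_{X,x}$-module $(\cM_\bal)_x$ has a non-zero $g$-torsion quotient.
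\item If $\bal\notin\Sigma$, then for every $x\in X$ the $\sD_{X,x}$-module $(\cM_\bal)_x$ has no non-zero $g$-torsion subquotient.
\end{enumerate}
\end{prop}
\begin{proof}
The stalks of a coherent $\sD_X$-module supported on $D_\ba$ are $g$-torsion, by the Nullstellensatz. Since $\Sigma=-\Sigma$, part (i) follows from Proposition \ref{propPerv} (i).

Since $\sD_{X,x}$ is Noetherian, a subquotient of $(\cM_\bal)_x$ is the stalk of a coherent subquotient of $\cM_\bal$ defined near $x$. If the stalk is $g$-torsion, then on a smaller neighborhood this subquotient is generated by finitely many sections killed by powers of $g$. There it is supported on $D_\ba$, so (ii) follows from Proposition \ref{propPerv} (ii).
\end{proof}

\section{Functional equations}\label{secMain}

In this section we prove Theorems \ref{thmC} and \ref{thmA}, assuming Theorem \ref{thmKey} below.

\subsection{}
For $x\in X$ and $\bv\in\bN^r$, let $B_{F,x}^{\,\bv}$ be the ideal of all $b\in\bC[\bs]$ with $b\,\bff^\bs\in\sD_{X,x}[\bs]\bff^{\bs+\bv}$, where the operators are analytic germs at $x$. We need the classical existence theorem \cite{Sab,G}; see also \cite{Bah}.

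\begin{theorem}[Sabbah, Gyoja]\label{thmSG}
The ideal $B_{F,x}^{\,\bv}$ contains a finite product of polynomials $\bl\cdot\bs+c$ with $\bl\in\bN^r\setminus\{\mathbf{0}\}$ and $c\in\bQ_{>0}$.
\end{theorem}

Here and below, products may be empty or have repeated factors. The theorem is often stated only for $\bv=\one$. If $b$ works in that case, then $\prod_{0\le k<\max v_i}b(\bs+k\one)$ works for $\bv$.

The passage from germs to the algebraic case is also well known.

\begin{lemma}\label{lemGlob}
In the algebraic case, choose $b_x\in B_{F,x}^{\,\ba}$ for every $x\in X$. Then $B_F^{\,\ba}$ contains a product of finitely many of the $b_x$.
\end{lemma}
\begin{proof}
The element $b_x\bff^\bs$ is an $\sO_{X,x}$-linear combination of finitely many elements $P\bff^{\bs+\ba}$, where the $P$ are algebraic operators depending polynomially on $\bs$. After comparing coefficients of monomials in $\bs$ and clearing denominators, this says that a finite linear system with regular coefficients has a solution in $\sO_{X,x}$. By faithful flatness it has one in the algebraic local ring. So $h_xb_x\bff^\bs=P_x\bff^{\bs+\ba}$ for an algebraic operator $P_x$ and a regular function $h_x$ with $h_x(x)\ne0$. Finitely many $h_x$ generate the unit ideal, and the product of the corresponding $b_x$ lies in $B_F^{\,\ba}$.
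\end{proof}

\subsection{}
The following is proved in Section \ref{secKey}.

\begin{theorem}\label{thmKey}
For every $x\in X$, the ideal $B_{F,x}^{\,\ba}$ contains a finite product of equations of hyperplanes belonging to $\cH$.
\end{theorem}

Write $Z=Z(B_F^{\,\ba})$. By this theorem, combined with Lemma \ref{lemGlob} in the algebraic case,
\begin{equation}\label{eqUpper}
Z\subset H_1\cup\ldots\cup H_m\quad\text{for some }H_1,\ldots,H_m\in\cH.
\end{equation}

\subsection{Proof of Theorem \ref{thmC}.}
We have to show that $Z+\bZ^r=\Sigma$. The inclusion $\subset$ follows from (\ref{eqUpper}).

For the other inclusion we argue as in \cite{B,BVWZ2}. Let $\bal\notin Z+\bZ^r$. For each $\bk\in\bZ^r$, one of the chosen generators of $B_F^{\,\ba}$ does not vanish at $\bal+\bk$. Evaluating its functional equation at that point gives $\bff^{\bal+\bk}\in\sD_X\bff^{\bal+\bk+\ba}$ inside $\cM_\bal$. By iteration,
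$$\bff^{\bal+\bk}\in\sD_X\cdot g^l\,\bff^{\bal+\bk}\quad\text{for all }\bk\in\bZ^r\text{ and }l\ge0.$$
Hence every $\bff^{\bal+\bk}$ maps to zero in any $g$-torsion quotient of a stalk of $\cM_\bal$. These elements generate $\cM_\bal$, so all such quotients vanish. By Proposition \ref{propD} (i), $\bal\notin\Sigma$. $\hfill\Box$

\subsection{Proof of Theorem \ref{thmA}.}
By (\ref{eqUpper}), the component $C$ lies in some $H\in\cH$.

If $C$ has codimension one, then $C=H$ has an equation (\ref{eqH}), in which $N_k\in\bN^r$ and $N_k\cdot\ba>0$. By Theorem \ref{thmSG} and Lemma \ref{lemGlob}, it also has an equation with non-negative coefficients and positive constant term. The two equations differ by a positive factor, so $c>0$. This proves (i).

By Theorem \ref{thmC}, $H$ is covered by the countably many algebraic sets $Z-\bk$ with $\bk\in\bZ^r$. By Baire's theorem it lies in one of them. Then $C+\bk\subset H+\bk\subset Z$, and $H+\bk$ is a component of $Z$ because $Z\ne\bC^r$. This proves (ii). $\hfill\Box$

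\section{Proof of Theorem \ref{thmKey}}\label{secKey}

We work on the manifold $X\times\bC^r$, with structure sheaf $\sO$. Let $\sA$ be the sheaf of holomorphic differential operators on it that involve no derivatives in $\bs$. The $s_i$ are central in $\sA$. Consider the $\sA$-modules
$$
\cM=\sO[1/f]\,\bff^\bs,\qquad\cN=\sA\bff^\bs\subset\cM,\qquad\cQ=\cN/\sA\bff^{\bs+\ba}.
$$
Let $\fm_\bal\subset\bC[\bs]$ be the maximal ideal of a point $\bal$. We first show that the fibers $\cQ/\fm_\bal\cQ$ vanish for $\bal\notin\Sigma$, next that $\cQ$ itself vanishes outside $X\times\Sigma$, and finally we extract a polynomial.

\subsection{The fibers}
The following is the main step.

\begin{prop}\label{propAR}
If $\bal\notin\Sigma$, then $\cQ/\fm_\bal\cQ=0$.
\end{prop}
\begin{proof}
Write $\fm=\fm_\bal$. It generates the unit ideal of $\sO$ outside $X\times\{\bal\}$, so it suffices to consider a point $(x,\bal)$. Let $R$, $M$, $N$, $Q$ be the stalks of $\sA$, $\cM$, $\cN$, $\cQ$ there. The ring $R$ is left Noetherian, since its graded ring for the order filtration is a polynomial ring over $\sO_{(x,\bal)}$.

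The $R$-module $M$ is finitely generated, by a standard argument (cf. \cite{BG,W1}). Indeed, take $b\in B_{F,x}^{\one}$ as in Theorem \ref{thmSG}. Then
$$b(\bs-k\one)\,\bff^{\bs-k\one}\in R\,\bff^{\bs-(k-1)\one}$$
for all $k$, and $b(\bal-k\one)\ne0$ for $k\gg0$. So the increasing sequence of submodules $R\,\bff^{\bs-k\one}$, whose union is $M$, is stationary.

Since $\fm$ is central, the usual proof of the Artin-Rees lemma applies to $N\subset M$. Namely, $\bigoplus_{l\ge0}\fm^lM$ is a finitely generated graded module over the left Noetherian ring $R[t_1,\ldots,t_r]$, where $t_i$ has degree one and acts by $s_i-\alpha_i$. Its submodule $\bigoplus_{l\ge0}(N\cap\fm^lM)$ is therefore generated in bounded degrees, and so
$$N\cap\fm^lM\subset\fm N\quad\text{for some }l.$$
We obtain maps of $\sD_{X,x}$-modules
$$
Q/\fm Q\twoheadleftarrow N/\fm N\twoheadleftarrow N/(N\cap\fm^lM)\hookrightarrow M/\fm^lM.
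$$
The module $M/\fm^lM$ is a finite successive extension of copies of $(\cM_\bal)_x$, because
$$\fm^iM/\fm^{i+1}M\simeq(\fm^i/\fm^{i+1})\otimes_\bC(\cM_\bal)_x.$$
Hence $Q/\fm Q$ has a finite filtration whose graded pieces are subquotients of $(\cM_\bal)_x$.

If $P\in R$ has order at most $d$, then $g^{d+1}P\in Rg$, by induction on $d$. Thus $Q$ is $g$-torsion, and so are these graded pieces. They all vanish by Proposition \ref{propD} (ii).
\end{proof}

\subsection{Unions of coherent sheaves}\label{subGood}
We use two facts about coherent sheaves on a complex manifold, see \cite{GR}. One is R\"uckert's Nullstellensatz. The other is the Noether property: an increasing sequence of coherent subsheaves of a coherent sheaf is stationary over each compact set.

Call a module over the structure sheaf {\it good} if it is the union of an increasing sequence of coherent submodules. A locally finitely generated submodule of a good module is coherent, so the image of a map between good modules is good. Inside a good module, a good submodule meets a coherent submodule in a coherent one, by the Noether property. It follows that cokernels of maps between good modules are good. Since $\sA$ and $\cM$ are good, so are $\cN$ and $\cQ$.

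\subsection{A Nakayama lemma}
The next lemma is an analytic counterpart of \cite[Theorem B]{V}. It produces some non-zero fiber rather than a prescribed one. We cut by hyperplanes, as in \cite[\S3.4]{BVWZ1}, but we are free to choose them, and for this reason no purity hypothesis is needed.

\begin{lemma}\label{lemNak}
Let $\cG$ be a non-zero $\sA$-module on an open subset of $X\times\bC^r$. Assume that $\cG$ is good over $\sO$ and generated over $\sA$ by one section $u$. Then $\cG/\fm_\bal\cG\ne0$ for some $\bal\in\bC^r$.
\end{lemma}
\begin{proof}
It suffices to find, for a given $i$, a number $c$ with $\cG/(s_i-c)\cG\ne0$. Indeed, this quotient satisfies the same hypotheses, so we can treat $i=1,\ldots,r$ in turn. Let $W$ be the support of the coherent sheaf $\sO u$. It is a non-empty analytic set.

Suppose first that $s_i$ is equal to a constant $c$ on a neighborhood in $W$ of some point $p\in W$. By the Nullstellensatz, a power of $s_i-c$ kills $u_p$. Being central, it kills $\cG_p$. Since $\cG_p\ne0$, it follows that $(s_i-c)\cG_p\ne\cG_p$.

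Otherwise $s_i(W)$ is uncountable, by the open mapping theorem on the smooth locus of $W$. On any coherent sheaf, the kernels of $s_i-c$ for distinct $c$ are coherent and their sum is direct. By the Noether property, only finitely many of them are non-zero over a given compact set. Hence $s_i-c$ is injective on the good module $\cG/\sO u$ for all but countably many $c$. Choose such a $c$ in $s_i(W)$. The snake lemma gives an injection
$$\sO u/(s_i-c)\sO u\hookrightarrow\cG/(s_i-c)\cG.$$
By the usual Nakayama lemma, the source is non-zero at the points of $W$ where $s_i=c$.
\end{proof}

All fibers of the restriction of $\cQ$ to the open set $X\times(\bC^r\setminus\Sigma)$ vanish: those at $\bal\notin\Sigma$ by Proposition \ref{propAR}, and the others trivially. By Lemma \ref{lemNak},
\begin{equation}\label{eqVan}
\cQ=0\quad\text{on }X\times(\bC^r\setminus\Sigma).
\end{equation}

\subsection{End of the proof}
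It remains to turn (\ref{eqVan}) into a relation that is polynomial in $\bs$. We homogenize, so that the Nullstellensatz at a single point accounts for all values of $\bs$.

Choose coordinates $y$ on a neighborhood $\Omega$ of $x$. For $\beta\in\bN^n$, write
$$\partial_y^\beta\,\bff^{\bs+\ba}=q_\beta(y,\bs)\,\bff^\bs,$$
where $q_\beta$ is a polynomial in $\bs$ of degree at most $|\beta|$, with coefficients in $\sO_X(\Omega)[1/f]$. Introduce one more variable $s_0$, and put $\hat q_\beta=s_0^{|\beta|}q_\beta(y,\bs/s_0)$. Let $\sO'$ be the structure sheaf of $\Omega\times\bC^{r+1}$, and define
$$\cI=\sO'\cap\sum_\beta\sO'\hat q_\beta\quad\text{inside }\sO'[1/f].$$
By \ref{subGood}, $\cI$ is a coherent ideal.

Near any point of $\Omega\times(\bC^r\setminus\Sigma)$, (\ref{eqVan}) gives a finite relation $1=\sum h_\beta q_\beta$ with holomorphic $h_\beta$. Substituting $\bs/s_0$ for $\bs$, we see that $\cI=\sO'$ wherever $s_0\ne0$ and $\bs/s_0\notin\Sigma$. So the zero set of $\cI$ is covered by the zero sets of countably many linear forms: the form $s_0$, and the homogenizations $N_k\cdot\bs+cs_0$ of the equations (\ref{eqH}) of the members of $\cH$.

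The germ at $(x,\mathbf{0})$ of the zero set of $\cI$ has finitely many irreducible components. By Baire's theorem, one of these forms vanishes identically on each of them. By the Nullstellensatz, some finite product $\hat b$ of these forms lies in $\cI_{(x,\mathbf{0})}$. That is,
$$\hat b=\sum_\beta c_\beta\,\hat q_\beta$$
for finitely many convergent power series $c_\beta$ at $(x,\mathbf{0})$.

Now $\hat b$ and the $\hat q_\beta$ are homogeneous in $(s_0,\bs)$. We may therefore replace each $c_\beta$ by its homogeneous part of degree $\deg\hat b-|\beta|$ in these variables, which belongs to $\sO_{X,x}[s_0,\bs]$. Setting $s_0=1$ gives
$$\hat b(1,\bs)\,\bff^\bs=\sum_\beta c_\beta(y,1,\bs)\,\partial_y^\beta\,\bff^{\bs+\ba}.$$
Thus $\hat b(1,\bs)$ lies in $B_{F,x}^{\,\ba}$, and it is a finite product of equations of members of $\cH$. $\hfill\Box$

\end{document}
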